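# SIMPLE ALGEBRAS WHICH GENERATE THE SAME VARIETY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine the finite simple algebras whose varieties have a least generating set. The only exceptions are certain strongly abelian algebras built on primitive permutation groups. It follows that two critical simple algebras which generate the same variety are isomorphic unless both are exceptional. This extends a theorem of Kearnes and Szendrei on strictly simple algebras. We also prove that no algorithm decides whether a given strictly simple algebra is the only finite simple generator of its variety.

## 1. INTRODUCTION

The **sections** of an algebra $\mathbf A$ are the members of $\mathsf{HS}(\mathbf A)$. If $\mathbf A$ is finite, then a section is **proper** when it is smaller than $\mathbf A$, and $\mathbf A$ is **critical** when it lies outside the variety generated by its proper sections. A nontrivial finite algebra whose proper sections are all trivial is **strictly simple**; such an algebra is critical. We call $\mathbf A$ a **generator** of $\mathcal V$ if $\mathcal V=\mathcal V(\mathbf A)$. A set $\mathcal D\subseteq\mathcal V$ is a **least generating set** for $\mathcal V$ if, for every class $\mathcal K\subseteq \mathcal V$,
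$$\mathcal V(\mathcal K)=\mathcal V\iff \mathcal D\subseteq\mathsf{HS}(\mathcal K).$$
Taking $\mathcal K=\mathcal D$ shows that $\mathcal D$ generates $\mathcal V$.

Kearnes and Szendrei [9, Theorem 3.1] proved that two strictly simple generators of a variety are isomorphic unless both are strongly abelian. Together with results of Hobby and McKenzie [5] and Valeriote [15], this shows that a finite simple generator of type **2**, **3** or **4** is unique. Uniqueness can fail in types **1** and **5**, and a simple algebra of type **5** need not be strictly simple.

In this paper we remove the hypothesis on subalgebras and find the exact exceptions. Section 2 gives a substitute for Jónsson's Lemma which holds in every locally finite variety and covers type **5**. In Section 3 we prove that the variety generated by a finite simple algebra $\mathbf A$ has a least generating set if and only if $\mathbf A$ is not *exceptional* (Theorem 3.2). The exceptional algebras form an explicit proper subclass of the strongly abelian ones. For every other $\mathbf A$, if $\mathcal V(\mathbf A)=\mathcal V(\mathbf B)$ then the common sections of $\mathbf A$ and $\mathbf B$ generate this variety. When both algebras are critical this says that $\mathbf A\cong\mathbf B$.

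One would also like to know exactly which finite simple algebras are determined by their identities among *all* finite simple algebras. Section 3 answers this in type **1**. In Section 4 we show that in type **5** the question is undecidable.

## 2. COMMON SECTIONS

Let $\mathbf F$ be a finite algebra, and let $C(\alpha,\beta;\delta)$ be the centralizer relation on its congruences. A quotient $\langle\alpha,\beta\rangle$ is **abelian** if $C(\beta,\beta;\alpha)$ holds, and **solvable** if some chain of congruences from $\alpha$ to $\beta$ has abelian steps. Write $\alpha\sim\beta$ if $\langle\alpha\wedge\beta,\alpha\vee\beta\rangle$ is solvable. We use two facts from Chapters 3 and 7 of [5].

(a) $C(\alpha,\beta;\alpha\wedge\beta)$ always holds. For fixed $\beta$ and $\delta$, the congruences $\alpha$ satisfying $C(\alpha,\beta;\delta)$ form an ideal of $\operatorname{Con}\mathbf F$.

(b) The relation $\sim$ is a congruence of the lattice $\operatorname{Con}\mathbf F$.

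By (b) there is a largest congruence $\sigma$ with $\sigma\sim 0$, the **solvable radical** of $\mathbf F$.

**Lemma 2.1.** *Let $\sigma$ be the solvable radical of a finite algebra $\mathbf F$. For each upper cover $\mu$ of $\sigma$, let $\delta_\mu$ be the join of all congruences $\alpha$ with $\alpha\wedge\mu=\sigma$.*

(1) *$\mathbf F/\delta_\mu$ is subdirectly irreducible with nonabelian monolith.*

(2) *$\sigma$ is the meet of the congruences $\delta_\mu$.*

(3) *If $\mathbf F/\alpha$ is subdirectly irreducible with nonabelian monolith, then $\sigma\le\alpha$.*

(4) *If $\eta_1\wedge\dots\wedge\eta_k\le\sigma$, then for each $\mu$ there is a $j$ with $\eta_j\le\delta_\mu$.*

*Proof.* The choice of $\sigma$ gives $\sigma\not\sim\mu$, so $\langle\sigma,\mu\rangle$ is nonabelian. By (a) we have $C(\delta_\mu,\mu;\sigma)$. Hence $\mu\not\le\delta_\mu$, and so $\delta_\mu\wedge\mu=\sigma$. Every congruence strictly above $\delta_\mu$ contains $\mu$, so $\delta_\mu\vee\mu$ is the least such congruence. If $\delta_\mu\sim\delta_\mu\vee\mu$, then meeting with $\mu$ gives $\sigma\sim\mu$, which is false. This proves (1).

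The meet of the $\delta_\mu$ contains $\sigma$ and contains no upper cover of $\sigma$, which proves (2).

In (3), let $\alpha^*$ be the unique upper cover of $\alpha$. If $\sigma\not\le\alpha$, then $\alpha<\alpha^*\le\alpha\vee\sigma\sim\alpha$. This makes the prime quotient $\langle\alpha,\alpha^*\rangle$ solvable, hence abelian, contrary to assumption.

In (4), fact (b) yields
$$\bigwedge_j(\eta_j\vee\sigma)\sim\bigwedge_j\eta_j\sim 0,$$
so the left side is at most $\sigma$. Therefore $\mu\not\le\eta_j\vee\sigma$ for some $j$. For this $j$ we have $(\eta_j\vee\sigma)\wedge\mu=\sigma$, whence $\eta_j\le\delta_\mu$. $\square$

For a locally finite variety $\mathcal V$, let $\mathcal V^\circ$ denote the subvariety generated by the finite subdirectly irreducible members of $\mathcal V$ with nonabelian monolith.

**Theorem 2.2.** *Every locally finite variety $\mathcal V$ contains a set $\mathcal D$ of finite subdirectly irreducible algebras with nonabelian monoliths such that, for each class $\mathcal K\subseteq\mathcal V$,*
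$$\mathcal V^\circ\subseteq\mathcal V(\mathcal K)\iff\mathcal D\subseteq\mathsf{HS}(\mathcal K).$$
*In particular, $\mathcal D$ is a least generating set for $\mathcal V$ if $\mathcal V=\mathcal V^\circ$.*

*Proof.* Let $\mathcal D$ consist of the algebras $\mathbf F/\delta_\mu$ of Lemma 2.1, where $\mathbf F$ ranges over the $\mathcal V$-free algebras of finite rank. By part (1) of the lemma, $\mathcal D\subseteq\mathcal V^\circ$. By parts (2) and (3), each finite subdirectly irreducible member of $\mathcal V$ with nonabelian monolith is a homomorphic image of some $\mathbf F/\sigma\in\mathsf{ISP}(\mathcal D)$. Thus $\mathcal V(\mathcal D)=\mathcal V^\circ$, which gives the implication from right to left.

Now assume that $\mathcal V^\circ\subseteq\mathcal V(\mathcal K)$, and take $\mathbf F/\delta_\mu\in\mathcal D$. Let $\eta_1,\dots,\eta_k$ be the kernels of the homomorphisms from $\mathbf F$ into members of $\mathcal K$. Their meet is the least congruence of $\mathbf F$ whose quotient lies in $\mathcal V(\mathcal K)$. Since $\mathbf F/\sigma\in\mathcal V^\circ$, this meet is at most $\sigma$. By part (4), some $\eta_j$ is below $\delta_\mu$. As $\mathbf F/\eta_j$ embeds in a member of $\mathcal K$, we get $\mathbf F/\delta_\mu\in\mathsf{HS}(\mathcal K)$. $\square$

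**Corollary 2.3.** *Let $\mathbf A$ be a critical algebra with nonabelian monolith. Then $\mathbf A$ is a section of every generator of $\mathcal V(\mathbf A)$, and every critical generator of $\mathcal V(\mathbf A)$ is isomorphic to $\mathbf A$.*

*Proof.* Here $\mathcal V(\mathbf A)=\mathcal V(\mathbf A)^\circ$, so there is a least generating set, and it consists of sections of $\mathbf A$. Since $\mathbf A$ is critical, one of these is isomorphic to $\mathbf A$. Hence $\mathbf A$ is a section of each generator $\mathbf B$. If $\mathbf B$ is critical, this section cannot be proper. $\square$

In particular, critical algebras are determined by their identities in any locally finite variety which omits types **1** and **2**. The hypothesis on the monolith is needed, because the two nonabelian groups of order $8$ are critical and generate the same variety.

For congruence distributive varieties, Corollary 2.3 follows from Jónsson's Lemma [7]. For modular varieties it follows from Chapter 10 of [3]. Critical generators of modular varieties are compared in [8], following earlier work on groups such as [10], and finite prime algebras over commutative rings are treated in [1]. Simple algebras of types **3** and **4** are handled in Chapter 14 of [5], which is also the source from which we take the idea of comparing projection kernels with a congruence like $\delta_\mu$. In type **5** a simple member of $\mathcal V(\mathcal K)$ need not be a section of any member of $\mathcal K$. Theorem 2.2 avoids this difficulty by using only the quotients that lie directly above the solvable radical of a free algebra.

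## 3. SIMPLE AND EXCEPTIONAL ALGEBRAS

Let $e$ be an idempotent unary term of $\mathbf A$. Following [9], we write $e(\mathbf A)$ for the algebra on $e(A)$ whose operations are the restrictions of the term operations $et$. The term $e$ is a **minimal idempotent** if its range is minimal among the ranges of nonconstant idempotent unary term operations. We need the following known results. In (ii) and (iii), $\mathbf A$ is strictly simple and $e$ is a minimal idempotent.

(i) Every finite simple abelian algebra is strictly simple [15].

(ii) The set $e(A)$ generates $\mathbf A$, and for any $a\ne b$ in $A$ there is a unary term $f$ with $ef(a)\neq ef(b)$. The algebra $e(\mathbf A)$ is strictly simple, and if it is essentially unary then $\mathbf A$ is strongly abelian [9, proof of Theorem 3.1].

(iii) Either $\mathbf A$ is projective in $\mathcal V(\mathbf A)$, or $e(\mathbf A)$ is term equivalent to $\langle e(A);G\rangle$ for a transitive permutation group $G$ [9, Theorem 4.2, Lemma 4.3 and its proof].

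Call $\mathbf A$ **exceptional** if it is strictly simple and has a minimal idempotent $e$ such that $e(\mathbf A)$ is term equivalent to $\langle e(A);G\rangle$, where $G$ is a transitive permutation group with no normal subgroup of prime order. By (ii), $G$ is then primitive and $\mathbf A$ is strongly abelian. The smallest example is the alternating group of degree four acting on four points.

For the next lemma, let $\mathbf A$ be strictly simple, let $e$ be a minimal idempotent, and suppose that $e(\mathbf A)$ is term equivalent to $\langle e(A);G\rangle$ for some transitive group $G$. Put $\mathcal V=\mathcal V(\mathbf A)$. For $g\in G$, choose a unary term $\hat g$ of the form $ete$ which induces $g$ on $e(A)$. For every term $t$, the variety $\mathcal V$ satisfies an identity
$$et(e(x_1),\dots,e(x_n))\approx\hat g(x_i).\tag{3.1}$$
The terms $\hat g$ make $e(C)$ a $G$-set for each $\mathbf C\in\mathcal V$. We write $G_c$ for the stabilizer of $c\in e(C)$.

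Let $\mathbf L$ be the subalgebra generated by $e(x)$ in the $\mathcal V$-free algebra on $x$. We identify $e(L)=\{\hat g(x):g\in G\}$ with $G$. For a subgroup $K\le G$, let $\theta_K$ consist of the pairs $(a,b)\in L^2$ such that $ep(a)$ and $ep(b)$ lie in the same left coset of $K$ for every unary polynomial $p$ of $\mathbf L$. This is a congruence.

Each such polynomial has the form $t(y,e(x))$. So, by (3.1), $ep$ acts on $G$ as a constant or as a left translation. It follows that $\theta_K$ restricts on $G$ to the partition into left cosets of $K$. It also contains every congruence whose restriction refines this partition. Put $\mathbf B_K=\mathbf L/\theta_K$, so that $e(B_K)$ is the $G$-set $G/K$.

**Lemma 3.1.** *Let $K\le G$ and $\mathbf C\in\mathcal V$.*

(1) *$\mathbf B_K$ is a section of $\mathbf C$ if and only if $G_c\le K$ for some $c\in e(C)$.*

(2) *If $\mathbf C$ is strictly simple, $c\in e(C)$ and $G_c\neq G$, then $\mathbf C\cong\mathbf B_{G_c}$.*

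(3) *If $K$ is core-free, then $\mathbf B_K$ generates $\mathcal V$.*

*Proof.* Suppose that $G_c\le K$. The kernel of the homomorphism $\mathbf L\to\mathbf C$ with $e(x)\mapsto c$ restricts on $G$ to the partition into cosets of $G_c$. It is therefore contained in $\theta_K$, and $\mathbf B_K$ is a section of $\mathbf C$. Conversely, if a subalgebra of $\mathbf C$ maps onto $\mathbf B_K$, then the point $K$ of $G/K$ has a preimage $c\in e(C)$, and $G_c\le K$. This proves (1).

Under the hypotheses of (2), $\mathbf B_{G_c}$ is a nontrivial section of $\mathbf C$, so it is isomorphic to $\mathbf C$.

For (3), suppose that $s(a_1,\dots,a_n)\ne t(a_1,\dots,a_n)$ in $\mathbf A$. By (ii) and transitivity, any $a\in e(A)$ generates $\mathbf A$, so $a_i=u_ie(a)$ for some unary terms $u_i$. By (ii) again, there is a unary term $f$ for which
$$efs(u_1e(x),\dots,u_ne(x))\quad\text{and}\quad eft(u_1e(x),\dots,u_ne(x))$$
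induce different elements of $G$. These elements act differently on $G/K$, since $K$ is core-free. Hence $s\approx t$ fails in $\mathbf B_K$. $\square$

**Theorem 3.2.** *The following are equivalent for a finite simple algebra $\mathbf A$.*

(1) *$\mathcal V(\mathbf A)$ has a least generating set.*

(2) *For every finite generator $\mathbf B$ of $\mathcal V(\mathbf A)$, the common sections of $\mathbf A$ and $\mathbf B$ generate $\mathcal V(\mathbf A)$.*

(3) *$\mathbf A$ is not exceptional.*

*Proof.* Put $\mathcal V=\mathcal V(\mathbf A)$. A least generating set lies in $\mathsf{HS}(\mathbf A)\cap\mathsf{HS}(\mathbf B)$, so (1) implies (2).

To show that (2) implies (3), assume that $\mathbf A$ is exceptional, with group $G$. Let $H$ be the stabilizer of a point of $e(A)$, so that $\mathbf A\cong\mathbf B_H$ by Lemma 3.1 (2). A minimal normal subgroup $N$ of the primitive group $G$ is transitive, so it contains an element $g$ without fixed points.

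Let $K=\langle g\rangle$. The core of $K$ is either trivial or equal to $N$. In the second case $N$ would be a cyclic minimal normal subgroup, hence of prime order. Thus $K$ is core-free and $\mathbf B_K$ generates $\mathcal V$. No conjugate of $K$ lies in $H$, so $\mathbf A$ is not a section of $\mathbf B_K$, by Lemma 3.1 (1). All common sections of $\mathbf A$ and $\mathbf B_K$ are therefore trivial, and (2) fails.

Now assume (3). If $\mathbf A$ is nonabelian, then $\mathcal V=\mathcal V^\circ$ and Theorem 2.2 gives (1). Otherwise $\mathbf A$ is strictly simple by (i). In this case we show that $\mathbf A\in\mathsf{HS}(\mathcal K)$ for every class $\mathcal K$ generating $\mathcal V$, so that $\{\mathbf A\}$ is a least generating set.

If $\mathbf A$ is projective, then it embeds in a free algebra, and hence in a product of members of $\mathcal K$. Being simple, it embeds in one of them.

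If $\mathbf A$ is not projective, then (iii) provides a primitive group $G$. By (3), $G$ has a normal subgroup $N$ of prime order $p$. This subgroup is regular and self-centralizing, so a point stabilizer $H\cong G/N$ is cyclic of order dividing $p-1$. Take $1\ne g\in N$. The identity $\hat g(x)\approx e(x)$ fails in $\mathcal V$, so $g$ moves a point $c\in e(C)$ for some $\mathbf C\in\mathcal K$. Then $G_c\cap N$ is trivial, and $G_c$ has order prime to $p$. By Hall's theorem for the solvable group $G$, some conjugate of $G_c$ lies in $H$. This conjugate stabilizes a point of $e(C)$, so Lemma 3.1 shows that $\mathbf A\cong\mathbf B_H$ is a section of $\mathbf C$. $\square$

**Corollary 3.3.** *Let $\mathbf A$ be a finite simple algebra which is not exceptional. Then $\{\mathbf A\}$ is a least generating set for $\mathcal V(\mathbf A)$ if and only if $\mathbf A$ is critical. In that case, any generator of $\mathcal V(\mathbf A)$ which is critical, or has at most $|A|$ elements, is isomorphic to $\mathbf A$.*

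*In particular, two critical simple algebras which generate the same variety are isomorphic, or else both are exceptional.*

*Proof.* The least generating set given by Theorem 3.2 consists of sections of $\mathbf A$. If $\mathbf A$ is critical, then one of them is isomorphic to $\mathbf A$, and so $\{\mathbf A\}$ is a least generating set. If $\mathbf A$ is not critical, then its proper sections form a generating class which does not have $\mathbf A$ as a section. The other statements follow as in Corollary 2.3. $\square$

Corollary 3.3 contains Theorem 3.1 of [9], since strictly simple algebras are critical and exceptional algebras are strongly abelian. The simple generators in the exceptional case can be listed. The next theorem refines, for this case, the reduction to $e(\mathbf A)$ in [9, Corollary 2.4].

**Theorem 3.4.** *Let $\mathbf A$ be exceptional, with group $G$. Up to isomorphism, the finite simple generators of $\mathcal V(\mathbf A)$ are the simple algebras among the $\mathbf B_K$, where $K$ is a core-free maximal subgroup of $G$. Two of these are isomorphic if and only if the subgroups are conjugate.*

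*Proof.* Each of these algebras is a generator by Lemma 3.1 (3). Conversely, let $\mathbf B$ be a finite simple generator. Finite simple generators of the same variety have the same type [5, Theorem 14.8], so $\mathbf B$ is abelian, and hence strictly simple by (i). Since $\mathbf B$ is a generator, $G$ acts faithfully on $e(B)$. By Lemma 3.1 (2), $\mathbf B\cong\mathbf B_K$ for a proper subgroup $K$, and faithfulness makes $K$ core-free.

If $K<K'<G$, then $\mathbf B_{K'}$ is a nontrivial section of $\mathbf B$, and $|e(B_{K'})|<|e(B)|$. This is impossible, so $K$ is maximal.

Finally, an isomorphism $\mathbf B_K\cong\mathbf B_{K'}$ restricts to an isomorphism of $G$-sets $G/K\cong G/K'$, so $K$ and $K'$ are conjugate. If $K$ and $K'$ are conjugate, then each of the two finite algebras is a section of the other, by Lemma 3.1 (1). $\square$

For instance, the finite simple generator is unique when $G$ is solvable, because the core-free maximal subgroups of $G$ are then conjugate [6, II.3.2].

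We end this section with two examples which limit possible improvements. The **graph algebra** [13] of a graph, with loops allowed, consists of the vertices and a new element $0$. Its product is $xy=x$ if $x$ and $y$ are adjacent vertices, and $xy=0$ otherwise.

This algebra is simple if the graph is connected, has an edge, and has no two vertices with the same neighbors. Indeed, a nontrivial congruence then identifies some vertex with $0$, and this spreads along edges. The graph algebra of a direct product of two graphs arises from the product of their algebras by collapsing all pairs with a zero coordinate.

**Example 3.5.** *Sections cannot be replaced by subalgebras, even when $\mathbf A$ is critical and $\mathbf B$ is simple.* Let $\Gamma$ be the path $a,q,q'$ with loops at $q$ and $q'$. Let $\mathbf A$ be its graph algebra, expanded by the unary operation $f$ which interchanges $q$ and $q'$ and fixes $a$ and $0$. Every proper subalgebra lies in $\{0,a\}$ or $\{0,q,q'\}$, so it satisfies $x(yy)\approx xy$. This identity fails in $\mathbf A$. Thus $\mathbf A$ is simple and critical.

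Let $\mathbf B$ be obtained from the subalgebra $A^2\setminus\{(a,a)\}$ of $\mathbf A^2$ by collapsing the pairs with a zero coordinate. In its graph, $(q,q)$ is adjacent to every vertex, and the vertices $(z,q)$ and $(q,z)$ distinguish all neighborhoods. So $\mathbf B$ is simple. The subalgebra $(\Gamma\times\{q,q'\})\cup\{0\}$ projects onto $\mathbf A$, and therefore $\mathcal V(\mathbf B)=\mathcal V(\mathbf A)$. However, $f$ has two fixed points in $\mathbf A$ and only one in $\mathbf B$. Hence every subalgebra of $\mathbf A$ which embeds in $\mathbf B$ is proper, and these subalgebras do not generate $\mathcal V(\mathbf A)$.

**Example 3.6.** *Simple generators of least cardinality need not be isomorphic.* Let $\mathbf D_1$ be the graph algebra of the path $v_0,v_1,v_2$ with all three loops. Let $\mathbf D_2$ be the graph algebra of an edge $\{a,q\}$ with a loop at $q$. For $j=0,1$, let $\mathbf A_j$ be the graph algebra of the subgraph of the product graph induced on
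$$\{(v_0,q),\ (v_1,q),\ (v_2,q),\ (v_j,a)\}.$$
Both algebras are simple and contain copies of $\mathbf D_1$ and $\mathbf D_2$, so both generate $\mathcal V=\mathcal V(\{\mathbf D_1,\mathbf D_2\})$. They are not isomorphic, as their unlooped vertices have different degrees.

Put $s=(xx)((yy)(zz))$. The identity $s\approx sz$ holds in $\mathbf D_2$ and in all proper sections of $\mathbf D_1$, but fails in $\mathbf D_1$. A least generating set for $\mathcal V$, which exists by Theorem 3.2, must therefore contain a copy of $\mathbf D_1$. A generator with at most four elements would then be isomorphic to $\mathbf D_1$. This is impossible, since $xx\approx x$ holds in $\mathbf D_1$ and fails in $\mathcal V$. So $\mathbf A_0$ and $\mathbf A_1$ both have the least possible cardinality, five.

## 4. SIMPLE GENERATORS OF TYPE 5

By the preceding results, one can decide whether a finite simple algebra of type **1**, **2**, **3** or **4** is the only finite simple generator of its variety. In this section we show that this cannot be done in type **5**.

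A **tile system** is a finite nonempty set $T$ with two binary relations $E_1,E_2$. Let $\varepsilon_1,\varepsilon_2$ be the standard basis of $\mathbb Z^2$. A **tiling** is a map $\tau\colon\mathbb Z^2\to T$ such that $(\tau(\gamma),\tau(\gamma+\varepsilon_j))\in E_j$ for all $\gamma$ and $j$. It is **periodic** if it factors through $\mathbb Z_N^2$ for some $N$. Berger [2] constructed a tile system which has tilings but no periodic ones. Gurevich and Koryakov [4] proved that the existence of a periodic tiling is undecidable.

Fix a tile system, and put $P=T\times\mathbb Z_2^5$. Denote the six components of $p\in P$ by
$$t(p),\ n(p),\ n_1(p),\ n_2(p),\ m_1(p),\ m_2(p).$$
We call $n(p)$ the **name** of $p$. The last four components will hold the names of the neighbors of $p$ in a grid. Let $W(p,p_1,p_2)$ mean that $p,p_1,p_2\in P$, that $n_2(p_1)=n_1(p_2)$, and that for $j=1,2$
$$(t(p),t(p_j))\in E_j,\qquad n(p_j)=n_j(p),\qquad m_j(p_j)=n(p).$$

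Let $I$ be a nonempty set. We apply functions and relations to tuples coordinatewise, and identify each element with the corresponding constant tuple. A **configuration** is a set $M\subseteq P^I\setminus P$, possibly empty, such that

(C1) for each $c\in M$ there are $c_1,c_2\in M\cup P$ with $W(c,c_1,c_2)$, and

(C2) no $c\in M$ has the same name as another member of $M\cup P$.

**Lemma 4.1.** *If there is a nonempty configuration, then there is a tiling. If there is a finite nonempty configuration, then there is a periodic tiling. Conversely, a tiling yields configurations of every infinite cardinality, and a periodic tiling yields arbitrarily large finite configurations.*

*Proof.* Let $c$ belong to a configuration $M$, and choose $c_1,c_2$ as in (C1). Every constant tuple in $\mathbb Z_2^I$ is the name of a member of $P$, so $n(c)$ is nonconstant by (C2). Since $m_j(c_j)=n(c)$, we get $c_j\in M$. By (C2), $c_j$ is the only member of $M$ with name $n_j(c)$. We may therefore define maps $\varphi_1,\varphi_2\colon M\to M$ by $\varphi_j(c)=c_j$. They commute, because $\varphi_2\varphi_1(c)$ and $\varphi_1\varphi_2(c)$ have the same name $n_2(c_1)=n_1(c_2)$.

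For fixed $c\in M$ and $i\in I$, the map
$$(k,l)\mapsto t(\varphi_1^k\varphi_2^l(c))(i)$$
tiles a quadrant, so a tiling exists by compactness. If $M$ is finite, choose $N\ge1$ so that $\varphi_1^N$ and $\varphi_2^N$ are idempotent, and replace $c$ by $\varphi_1^N\varphi_2^N(c)$. The displayed map then has period $N$ in both variables.

Conversely, let $\tau$ be a tiling. Take $I$ to be a disjoint union of copies of $\mathbb Z^2$. If $\tau$ is periodic, we may instead take $I=\mathbb Z_N^2$ for any multiple $N\geq2$ of the period. In either case regard $\tau$ as a map on $I$. Write $[\gamma]\in\mathbb Z_2^I$ for the characteristic function of $\{\gamma\}$, and define $c_\gamma\in P^I$ by
$$t(c_\gamma)=\tau(\gamma),\quad n(c_\gamma)=[\gamma],\quad n_j(c_\gamma)=[\gamma+\varepsilon_j],\quad m_j(c_\gamma)=[\gamma-\varepsilon_j].$$
The names are distinct and nonconstant, and $W(c_\gamma,c_{\gamma+\varepsilon_1},c_{\gamma+\varepsilon_2})$ holds. So $\{c_\gamma:\gamma\in I\}$ is a configuration of size $|I|$. $\square$

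We now define an algebra $\mathbf A$. Its universe is the disjoint union $\{0,1\}\cup P\cup P^-$, where $P^-=\{p^-:p\in P\}$ is a copy of $P$. Extend the map $x\mapsto x^-$ to $A$ by setting $(p^-)^-=p^-$ and $0^-=1^-=0$. Order $A$ so that the covering pairs are $0<1$ and $0<p^-<p$ for $p\in P$. The operations of $\mathbf A$ are a constant for each element, the meet $\wedge$ of this order, and the following:
$$s_p(x)=\begin{cases}p&\text{if }x=1,\\0&\text{otherwise,}\end{cases}\qquad (p\in P)$$
$$R(x,y,z)=\begin{cases}1&\text{if }y=z\in P,\\ 1&\text{if }y,z\in P,\ n(y)=n(z)\text{ and }x^-=y^-,\\0&\text{otherwise,}\end{cases}$$
$$S(w,x,y,z)=\begin{cases}x&\text{if }w=1\text{ and }W(x,y,z),\\x^-&\text{otherwise.}\end{cases}$$
The operation $S$ will enforce (C1), and $R$ will enforce (C2).

Note that $x^-=S(0,x,0,0)$ is a term operation. For $p\in P$, choose $q\ne p$ with $n(q)=n(p)$, and put $\chi_p(x)=R(x,p,q)$. Then $\chi_p(x)=1$ if $x^-=p^-$, and $\chi_p(x)=0$ otherwise. The following identities hold in $\mathbf A$:
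$$R(x,y,z)\approx R(x,y,z)\wedge1,\quad s_p(x)\approx s_p(x\wedge 1),\quad S(w,x,y,z)\approx S(w\wedge1,x,y,z),\tag{4.1}$$
$$S(w,x,y,z)^-\approx x^-,\quad (x\wedge y)^-\approx x^-\wedge y^-,\quad p^-\wedge y^-\approx s_p(\chi_p(y))^-.\tag{4.2}$$

Given a configuration $M\subseteq P^I$, let
$$C_M=(A^I\setminus P^I)\cup M\cup P.$$
If a basic operation of $\mathbf A^I$ takes a value in $P^I$, then that value is a constant tuple or one of the arguments. Hence $C_M$ is a subuniverse. Define $h\colon C_M\to A\cup M$ by
$$h(f)=\begin{cases}f&\text{if }f\in M\cup P\cup\{1\},\\ p^-&\text{if }f^-=p^-\text{ and }f\neq p,\text{ where }p\in P,\\0&\text{otherwise.}\end{cases}$$
This map is the identity on $A\cup M$.

**Lemma 4.2.** *The kernel of $h$ is a congruence of $\mathbf C_M$. The resulting algebra $\mathbf A_M$ on $A\cup M$ is simple and has $\mathbf A$ as a subalgebra. In particular, $\mathbf A=\mathbf A_\emptyset$ is strictly simple, and its type is **5**.*

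*Proof.* Call the following subsets of $C_M$ *distinguished*: the set $\{1\}$, the sets $\{c\}$ for $c\in M\cup P$, and the sets $X_p=\{f:f^-=p^-\}$ for $p\in P$. Two elements have the same image under $h$ exactly when they lie in the same distinguished sets. So it suffices to check, for each operation, that the distinguished sets containing its value are determined by those containing its arguments.

For $\wedge$ this holds because every distinguished set is a filter. The value $s_p(f)$ is $p$ if $f=1$. Otherwise it has a zero coordinate and lies in no distinguished set.

The only distinguished set which can contain $R(f,g,g')$ is $\{1\}$. If $R(f,g,g')=1$, then $g,g'\in M\cup P$ and $n(g)=n(g')$. By (C2), it follows that $R(f,g,g')=1$ if and only if either

- $g=g'\in M\cup P$, or
- $g,g'\in P$, $n(g)=n(g')$ and $f\in X_g$.

Finally, $S(w,f,g,g')$ is never $1$, and it lies in $X_p$ if and only if $f$ does. It equals $c\in M\cup P$ if and only if $w=1$, $f=c$, $g,g'\in M\cup P$ and $W(c,g,g')$. Thus $\ker h$ is a congruence. Since $h$ fixes the constants, $\mathbf A$ is a subalgebra of $\mathbf A_M$.

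The distinguished sets are the preimages of $1$ under the polynomials $x\wedge1$, $R(0,x,c)$ and $\chi_p(x)$, all of which take values in $\{0,1\}^I$. Hence any two distinct elements of $\mathbf A_M$ are mapped onto $\{0,1\}$ by a polynomial. A nontrivial congruence of $\mathbf A_M$ therefore identifies $1$ with $0$. It then identifies $p=s_p(1)$ with $s_p(0)=0$, and $p^-$ with $0^-=0$. For $c\in M$, choose $c_1,c_2$ by (C1). The congruence identifies $c=S(1,c,c_1,c_2)$ with $S(0,c,c_1,c_2)=h(c^-)=0$. So $\mathbf A_M$ is simple.

Taking $M=\emptyset$ shows that $\mathbf A$ is simple, and it has no proper subalgebras. The set $\{0,1\}$ is a minimal set of $\mathbf A$ carrying a meet operation. Suppose that some binary polynomial $j$, which is necessarily a term operation, acts on $\{0,1\}$ as join. With $|I|=2$ and $M=\emptyset$ we would get
$$1=h(j((1,0),(0,1)))=j(h(1,0),h(0,1))=j(0,0)=0.$$
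So there is no such polynomial, and the type is **5**. $\square$

**Lemma 4.3.** *Every simple algebra in $\mathcal V(\mathbf A)$ with more than two elements is isomorphic to $\mathbf A_M$ for some configuration $M$.*

*Proof.* Let $\mathbf B\in\mathcal V(\mathbf A)$ be simple with $|B|>2$. Suppose first that $0=1$ in $\mathbf B$. By (4.1), $R$ and the $s_p$ are constant on $B$, and $S(w,x,y,z)=x^-$. So $\mathbf B$ has the same congruences as $\langle B;\wedge,{}^-\rangle$. The map $x\mapsto x^-$ is an idempotent endomorphism of this simple algebra, so it is constant or the identity. Then $\langle B;\wedge\rangle$ is a simple semilattice, which contradicts $|B|>2$.

Thus $0\neq1$ in $\mathbf B$, and we identify $\mathbf A$ with the subalgebra of constants. Write $\mathbf B=\mathbf C/\theta$ with $\mathbf C\le\mathbf A^I$. Since $\theta$ is a maximal congruence, we have the following principle:

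$(*)$ If a proper nonempty subset of $C$ is a union of $\theta$-classes and also a union of $\eta$-classes, where $\eta$ is a congruence, then $\eta\le\theta$.

**Claim 1.** *For all $b\in B$ we have $b\wedge1\in\{0,1\}$. Moreover, $I$ and $\mathbf C$ can be chosen so that $\{1\}$ is a $\theta$-class.*

We use a filter argument of the kind found in McKenzie's work [11]. Let $U=C\cap\{0,1\}^I=\{f\wedge1:f\in C\}$, and take $v\in U$ with $(v,0)\notin\theta$. The set
$$\Phi=\{w\in U:(v\wedge w,v)\in\theta\}$$
is a filter of the semilattice $U$ which contains $v$ and omits $0$. The sets $w^{-1}(1)$, for $w\in\Phi$, generate a proper filter $\mathcal F$ on $I$. An element $w\in U$ lies in $\Phi$ exactly when $w^{-1}(1)\in\mathcal F$.

Let $\eta$ be the congruence of $\mathbf C$ which relates two tuples when they agree on a member of $\mathcal F$. Applying $(*)$ to $\{f\in C:f\wedge1\in\Phi\}$ gives $\eta\le\theta$. Since $(v,1)\in\eta$, we get $(v,1)\in\theta$. This proves the first assertion.

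Now take $v=1$. If $(f,1)\in\theta$, then $f\wedge1\in\Phi$, so $(f,1)\in\eta$. Thus $1$ has the same class modulo $\eta$ as modulo $\theta$. Taking limits along the ultrafilters which contain $\mathcal F$ embeds $\mathbf C/\eta$ in a power of $\mathbf A$. Replacing $\mathbf C$ by the image of $\mathbf C/\eta$, and $\theta$ by the image of $\theta/\eta$, proves the claim.

**Claim 2.** *For all $b\in B$ we have $b^-\in\{0\}\cup P^-$.*

Let $\rho$ be the equivalence relation on $B$ which relates $b$ and $c$ when $b^-=c^-$ or $b^-,c^-\in A$. By Claim 1 and (4.1), all values of $R$ and of the $s_p$ lie in $A$, hence in a single $\rho$-class. By (4.2), $S(w,x,y,z)$ is always $\rho$-related to $x$. So these operations preserve $\rho$.

If $b^-\in A$, then $b^-\in\{0\}\cup P^-$, and (4.2) shows that $(b\wedge y)^-=b^-\wedge y^-\in A$ for every $y$. Together with the second identity of (4.2), this shows that $\wedge$ preserves $\rho$. Thus $\rho$ is a congruence. It contains $(0,1)$, so it is total, and the claim follows.

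**Claim 3.** *The set $M=(C\cap P^I)\setminus P$ is a configuration.*

Let $c\in M$. If $(c^-,p^-)\in\theta$ for some $p\in P$, then $\chi_p(c^-)$ is $\theta$-related to $\chi_p(p^-)=1$. By Claim 1 it equals $1$, which forces $c=p$, a contradiction. Claim 2 therefore gives $(c^-,0)\in\theta$.

Suppose that $d\in M\cup P$ has the same name as $c$. Then $R(0,c,d)$ is $\theta$-related to $R(c^-,c,d)=1$. So $R(0,c,d)=1$, which means that $c=d$. This proves (C2).

The set $\{c\}$ is a $\theta$-class, because it is the preimage of $1$ under $R(0,x,c)$. If (C1) fails for $c$, then $c$ is not a value of $S$ on $C$. It is also not a value of $R$ or of any $s_p$, and $f\wedge g=c$ only if $f=g=c$. So the partition of $C$ into $\{c\}$ and its complement is a congruence. By $(*)$ it is contained in $\theta$, although it relates $0$ and $1$. This contradiction proves (C1).

To finish the proof, observe that $A\cup M\subseteq C\subseteq C_M$, so $h$ maps $\mathbf C$ onto $\mathbf A_M$. Applying $(*)$ to $\{1\}$ gives $\ker(h|_C)\le\theta$. Hence $\mathbf B$ is a nontrivial quotient of the simple algebra $\mathbf A_M$. $\square$

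**Theorem 4.4.** *From a tile system one can effectively construct a strictly simple algebra $\mathbf A$ of type **5**, in a finite language and with a semilattice operation, which has the following properties.*

(1) *If there is no tiling, then up to isomorphism $\mathbf A$ is the only simple algebra in $\mathcal V(\mathbf A)$ with more than two elements.*

(2) *If there is a periodic tiling, then $\mathcal V(\mathbf A)$ has arbitrarily large finite simple generators.*

(3) *If there are tilings but no periodic ones, then up to isomorphism $\mathbf A$ is the only finite simple algebra in $\mathcal V(\mathbf A)$ with more than two elements, while $\mathcal V(\mathbf A)$ has simple generators of every infinite cardinality.*

*Proof.* By Lemmas 4.2 and 4.3, the simple members of $\mathcal V(\mathbf A)$ with more than two elements are, up to isomorphism, the algebras $\mathbf A_M$. Each of these contains $\mathbf A$, so it generates $\mathcal V(\mathbf A)$, and it has $|A|+|M|$ elements. Now apply Lemma 4.1. $\square$

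**Corollary 4.5.** *There is no algorithm which decides, given a strictly simple algebra $\mathbf A$ of type **5** in a finite language, whether every finite simple generator of $\mathcal V(\mathbf A)$ is isomorphic to $\mathbf A$.*

*Proof.* For the algebra of Theorem 4.4, a two-element member of $\mathcal V(\mathbf A)$ identifies some constants, so it is not a generator. Hence the answer is negative exactly when the tile system has a periodic tiling. This is undecidable by [4]. $\square$

Thus the theorem of Kearnes and Szendrei, and Corollary 3.3, hold for every nonabelian $\mathbf A$ as long as the second generator is required to be critical. If it is only required to be finite and simple, then the algebras $\mathbf A$ for which the conclusion holds cannot be recognized by any algorithm.

The construction also bears on the number of simple algebras in a variety. Quackenbush [14] showed that a locally finite variety with only finitely many finite subdirectly irreducible members has no infinite ones. Applied to Berger's tile system, Theorem 4.4 (3) shows that the corresponding statement for simple algebras is false, even for a variety generated by a strictly simple algebra. In the opposite direction, Willard [17], extending work of Valeriote [16], gave finitely generated varieties with arbitrarily large finite simple members and no infinite ones. Those examples use the method with which McKenzie [11, 12] proved that the residual bound of a finite algebra is not computable. Our construction shares with that method the use of a semilattice operation to control quotients of subpowers.

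## References

[1] Y. Bahturin, D. Martinez Correa, D. Diniz and F. Yasumura, *Polynomial identities of finite prime universal algebras*, arXiv:2512.06135.

[2] R. Berger, *The undecidability of the domino problem*, Mem. Amer. Math. Soc. **66** (1966).

[3] R. Freese and R. McKenzie, *Commutator Theory for Congruence Modular Varieties*, LMS Lecture Notes v. 125, Cambridge University Press, 1987.

[4] Yu. Sh. Gurevich and I. O. Koryakov, *Remarks on Berger's paper on the domino problem*, Siberian Math. J. **13** (1972), 319–321.

[5] D. Hobby and R. McKenzie, *The Structure of Finite Algebras*, Contemporary Mathematics v. 76, American Mathematical Society, 1988.

[6] B. Huppert, *Endliche Gruppen I*, Springer–Verlag, 1967.

[7] B. Jónsson, *Algebras whose congruence lattices are distributive*, Math. Scand. **21** (1967), 110–121.

[8] K. A. Kearnes, *Critical algebras and the Frattini congruence, II*, Bull. Austral. Math. Soc. **53** (1996), 91–100.

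[9] K. A. Kearnes and Á. Szendrei, *Projectivity and isomorphism of strictly simple algebras*, Algebra Universalis **39** (1998), 45–56; arXiv:math/9605236.

[10] L. G. Kovács and M. F. Newman, *On critical groups*, J. Austral. Math. Soc. **6** (1966), 237–250.

[11] R. McKenzie, *The residual bounds of finite algebras*, Internat. J. Algebra Comput. **6** (1996), 1–28.

[12] R. McKenzie, *The residual bound of a finite algebra is not computable*, Internat. J. Algebra Comput. **6** (1996), 29–48.

[13] G. F. McNulty and C. R. Shallon, *Inherently nonfinitely based finite algebras*, in Universal Algebra and Lattice Theory, Lecture Notes in Mathematics v. 1004, Springer–Verlag, 1983, 206–231.

[14] R. W. Quackenbush, *Equational classes generated by finite algebras*, Algebra Universalis **1** (1971), 265–266.

[15] M. Valeriote, *Finite simple abelian algebras are strictly simple*, Proc. Amer. Math. Soc. **108** (1990), 49–57.

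[16] M. Valeriote, *A residually small, finitely generated, semi-simple variety which is not residually finite*, Internat. J. Algebra Comput. **6** (1996), 563–569.

[17] R. Willard, *Two finitely generated varieties having no infinite simple members*, Proc. Amer. Math. Soc. **126** (1998), 629–635.
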